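\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\jv}{\langle v\rangle}

\title{Sharp Sobolev regularity for nilpotent group actions\\ on the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Castro, Jorquera and Navas proved that the Farb--Franks action of the unitriangular group
$N_d$ on the interval can be made of class $C^{1+s}$ for $s<1/D$ but not for $s>1/D$, where
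$D=d(d-1)/2$. Navas later excluded $s=1/D$. We solve the same problem in every Sobolev class
$W^{1+s,p}$ with $0<s<1$ and $1\le p\le\infty$. A smoothing exists exactly when $sD<1$, or
$sp<1$, or $s=1/p=1/D$ and $D\ge3$. In particular, the critical exponent is attained. The same
criterion decides which finitely generated, torsion-free nilpotent groups act faithfully on the
interval or the circle in each of these classes, including the Weil--Petersson class.
\end{abstract}

\tableofcontents

\section{Introduction}

The algebraic structure of a group of interval diffeomorphisms is constrained by the regularity
of its elements. From Kopell's lemma on commuting maps \cite{Ko}, Plante and Thurston \cite{PT}
deduced that $\mathrm{Diff}^2_+([0,1])$ has no non-Abelian nilpotent subgroup. By contrast,
Farb and Franks \cite{FF} built a faithful $C^1$ action $\phi_{FF}$ on $[0,1]$ of the group
$N_d$ of integer lower unitriangular matrices of size $d+1$.

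For this action, the transition between the two behaviors was located by Castro, Jorquera and
Navas \cite{CJN}. With $D=d(d-1)/2$, they showed that $\phi_{FF}$ is topologically conjugate to
a $C^{1+s}$ action if $s<1/D$, and that it is not if $s>1/D$. The negative answer was extended
to $s=1/D$ by Navas \cite{Na}. Other groups and actions were studied in \cite{Pa,JNR,ER}.
Recently, Escayola and Kleptsyn \cite{EK} attached to every non-Abelian, finitely generated,
torsion-free nilpotent group $G$ an integer $D(G)$ such that $G$ has a faithful $C^{1+s}$ action
on $[0,1]$ precisely for $s<1/D(G)$. Thus, in the H\"older scale, the critical exponent is known
and is never attained.

In this work we measure the increments of the derivative in $L^p$, and we find that the last
conclusion changes. Throughout, $0<s<1$ and $1\le p,r\le\infty$, and $M$ is either $[0,1]$ or
the circle $\R/\Z$. For a function $u$ on an interval (or circle) $I$, put
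\[
\omega_I(u,h):=\|u(\cdot+h)-u\|_{L^p},
\]
the norm being taken over the points $x$ such that $[x,x+h]\subset I$. The Besov space
$B^s_{p,r}(I)$ consists of the $u\in L^p(I)$ for which $h^{-s}\omega_I(u,h)$ lies in
$L^r((0,1),dh/h)$. We let $\cD^s_{p,r}(M)$ be the set of orientation-preserving, absolutely
continuous homeomorphisms $f$ of $M$ such that $\log f'\in B^s_{p,r}(M)$. The main case is the
Sobolev class $\cD^{s,p}:=\cD^s_{p,p}$. A $C^1$-diffeomorphism belongs to it if and only if it
is of class $W^{1+s,p}$, and $\cD^{s,\infty}=\mathrm{Diff}^{1+s}_+$. For $sp\le1$, the elements
of $\cD^{s,p}$ need not be Lipschitz.

The first part of the paper is devoted to the following obstruction. For $p=r=\infty$, it
reduces to \cite[Theorem A]{CJN} and its extension in \cite{Na}.

\begin{thmA}
Let $d\ge2$ and $D=d(d-1)/2$. The action $\phi_{FF}$ is not topologically conjugate to an action
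by elements of $\cD^s_{p,r}([0,1])$ in any of the following cases:
\begin{itemize}
\item[\rm(A1)] $sD\ge1$ and $sp>1$;
\item[\rm(A2)] $sD>1$, $sp=1$ and $r\le p$;
\item[\rm(A3)] $sD=sp=1$ and $r\le D/(D-1)$.
\end{itemize}
\end{thmA}

The general plan of the proof comes from \cite{DKN,CJN}: one conjugates an element fixing an
interval by a random element of the group, and controls the distortion. From \cite{Na} (see also
\cite{EK}) we take the idea that a slowly growing bound for the distortion is enough. However,
for $sp=1$ the usual distortion may be infinite. We replace it by a weaker quantity that is
still subadditive under composition.

In the second part we prove a converse, whose main case is (B3). Case (B1) follows from
\cite[Theorem B]{CJN}.

\begin{thmB}
Let $d\ge2$ and $D=d(d-1)/2$. The action $\phi_{FF}$ is topologically conjugate to an action by
$C^1$-diffeomorphisms belonging to $\cD^s_{p,r}([0,1])$ in each of the following cases:
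\begin{itemize}
\item[\rm(B1)] $sD<1$;
\item[\rm(B2)] $sp<1$;
\item[\rm(B3)] $sD=sp=1$ and $r>D/(D-1)$.
\end{itemize}
\end{thmB}

As in the constructions of Pixton \cite{Pi} and Tsuboi \cite{Ts}, the group permutes a family of
intervals, and the derivatives are matched at common endpoints. The new point is that, inside an
interval at distance $R$ from the origin of the orbit graph, the variation of the derivative is
spread over about $\log R$ different scales. This gains the logarithmic factor needed at the
critical exponent.

For $r=p$, the two theorems cover all the parameters.

\begin{cor}
The action $\phi_{FF}$ can be conjugated into $\cD^{s,p}([0,1])$ if and only if
\begin{equation}\label{criterion}
sD<1,\qquad\text{or}\qquad sp<1,\qquad\text{or}\qquad s=\frac1p=\frac1D\ \text{ and }\ D\ge3 .
\end{equation}
In particular, for every $d\ge3$ it is conjugate to an action by $C^1$-diffeomorphisms of class
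$W^{1+1/D,D}$.
\end{cor}

In the larger Besov scale, the critical smoothness $s=1/D$ is also settled for all $p$ and $r$.
The only parameters that we leave open are those with $sp=1$, $p<D$ and $r>p$.

Theorems A and B will be proved for every \emph{lexicographic} action of a nilpotent group (see
\S\ref{reminder}), with $D$ equal to the growth degree of its orbit graph. This allows us, in
the last part, to treat arbitrary faithful actions. The definition of $D(G)$ is recalled in
\S\ref{groups}.

\begin{thmC}
Let $G$ be a non-Abelian, finitely generated, torsion-free nilpotent group, and let $D=D(G)$.
In cases {\rm(A1)--(A3)}, $G$ has no faithful action by elements of $\cD^s_{p,r}(M)$. In cases
{\rm(B1)--(B3)}, it has one, by $C^1$-diffeomorphisms. In particular, $G$ embeds into
$\cD^{s,p}(M)$ if and only if \eqref{criterion} holds.
\end{thmC}

The case $p=r=\infty$ is due to \cite{EK}. By a theorem of Shen \cite{Sh}, $\cD^{1/2,2}(\R/\Z)$
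is the Weil--Petersson group. Hence $G$ embeds into this group if and only if $D(G)\le1$. More
generally, $\cD^{1/p,p}(\R/\Z)$ is the $p$-Weil--Petersson class for $p\ge2$; see \cite{WM}. As
an example, the discrete Heisenberg group of dimension $2n+1$ has $D(G)=n$ by \cite{ER}. It
therefore embeds into the $n$-Weil--Petersson class for every $n\ge3$, but not for $n=2$.

We write $C$ for positive constants that may depend on the group, the action, the exponents and
any group element that has been fixed. Averages over finite sets are denoted by $\E$.

\section{Non-existence of smoothings}

\subsection{A reminder on nilpotent groups and lexicographic actions}\label{reminder}

Let $G$ be a finitely generated, torsion-free nilpotent group of class $\kappa$. We fix a finite
symmetric generating set $S$, with word length $|g|$ and balls $B(R)$. Given a subgroup $K$, we
put $V:=G/K$. For $v\in V$, we let $|v|$ be the least length of a representative of $v$, and we
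set $\jv:=1+|v|$ and $V(R):=\{v:|v|\le R\}$. The fibers of the projection $B(R)\to V(R)$ have at
most $\#(K\cap B(2R))$ elements. Moreover, the products of elements of $K\cap B(2R)$ by chosen
shortest representatives of the points of $V(R)$ are distinct. Hence
\begin{equation}\label{fibers}
\#B(R)\ \le\ \#V(R)\cdot\#\big(K\cap B(2R)\big)\ \le\ \#B(3R).
\end{equation}

By Malcev's theory \cite[Chapter II]{Ra}, $G$ is a lattice in a simply connected nilpotent Lie
group $\exp\fg$, and $K$ is a lattice in $\exp\fk$ for a rational subalgebra $\fk$. Let $(\fg^j)$
be the lower central series, and choose complements $\fg^j=\fm_j\oplus\fg^{j+1}$ such that
$\fk=\bigoplus_j(\fk\cap\fm_j)$. Guivarc'h's estimate \cite{Gu} states that, for $\exp X\in G$,
\[
1+|\exp X|\ \asymp\ 1+\max_j\|X_j\|^{1/j},
\]
where $X_j$ is the component of $X$ in $\fm_j$. We will use three known consequences, valid for
$R\ge1$.

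\begin{itemize}
\item[(N1)] One has $\#B(2R)\le C\,\#B(R)$ and $\#V(R)\asymp R^{D}$, where
$D=D(G/K):=\sum_j\dim\big(\fg^j/(\fg^j\cap\fk)\big)$.
\item[(N2)] Every homomorphism $\tau:K\to\Z$ satisfies $|\tau|\le CR^\kappa$ on $K\cap B(R)$.
\item[(N3)] For a fixed $c\in G$ and all $g\in B(R)$, one has $|gcg^{-1}|\le CR^{1-1/\kappa}$.
\end{itemize}

Indeed, counting lattice points gives $\#(K\cap B(R))\asymp R^{\sum_j\dim(\fg^j\cap\fk)}$, and
then (N1) follows from \eqref{fibers}; see \cite{EK} for this extension of the Bass--Guivarc'h
formula. Property (N2) holds because $\tau$ is linear in exponential coordinates. For (N3), write
$g=\exp X$ and $c=\exp Y$. The $\fm_j$-component of $e^{\mathrm{ad}X}Y$ only involves brackets of
$Y$ with $X_{i_1},\dots,X_{i_l}$ such that $i_1+\dots+i_l\le j-1$, so it is $O(R^{j-1})$.

Now suppose that we are given a surjective homomorphism $\tau:K\to\Z$ and a chain
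\[
G=K_0\triangleright K_1\triangleright\dots\triangleright K_n=K,\qquad K_{i-1}/K_i\cong\Z,
\qquad n\ge0 .
\]
Choose $z_i\in K_{i-1}$ generating $K_{i-1}/K_i$. Each point of $V$ is uniquely written as
$z_1^{j_1}\cdots z_n^{j_n}K$, and the lexicographic order of the exponents is $G$-invariant. Let
$g_v$ be a shortest representative of $v$. Then $G$ acts on the lexicographically ordered set
$V\times\R$ by
\begin{equation}\label{action}
g(v,t):=\big(gv,\ t+\tau(g,v)\big),\qquad \tau(g,v):=\tau(g_{gv}^{-1}\,g\,g_v).
\end{equation}
Identify $V\times\R$, preserving the order, with a dense open subset of a compact interval. The
action extends to this interval by homeomorphisms, and any two identifications give topologically
conjugate actions. We call this a \emph{lexicographic action of degree} $D=D(G/K)$. The closures
$I_v$ of the sets $\{v\}\times\R$ are its \emph{cells}.

For $G=N_d$, let $K_i$ consist of the matrices whose entries $(2,1),\dots,(i+1,1)$ vanish. Take
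$n=d-1$, and let $\tau$ be the entry $(d+1,1)$. The intervals $\{v\}\times[j,j+1]$ are then
ordered and permuted as the points of $\{1\}\times\Z^d$ under the linear action, and each one is
fixed pointwise by its stabilizer. This is the action $\phi_{FF}$; see \cite[\S2.1]{CJN}. Its
degree is $\sum_{j=1}^d(d-j)=d(d-1)/2$.

\subsection{A distortion adapted to Besov spaces}

Fix $1\le\varrho<\infty$. For non-degenerate compact intervals $J\subset I$ in $M$ and a
homeomorphism $f$, put
\[
L(J,I):=1+\log\frac{|I|}{|J|},\qquad
\Delta(f,I):=\sup_{J\subset I}\big|L(fJ,fI)^{1/\varrho}-L(J,I)^{1/\varrho}\big| .
\]
Directly from the definition,
\begin{equation}\label{subadd}
\Delta(f_1f_2,I)\le\Delta(f_1,f_2I)+\Delta(f_2,I),\qquad \Delta(f^{-1},fI)=\Delta(f,I).
\end{equation}
We denote by $\|\cdot\|_\varrho$ the norm of $L^\varrho((0,1),dh/h)$.

\begin{lem}\label{local}
Let $f$ be an orientation-preserving, absolutely continuous homeomorphism of $M$ with
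$u:=\log f'\in L^p$. Put $\Omega_I(h):=h^{-1/p}\omega_I(u,h)$, and assume that
$\|\Omega_M\|_\varrho<\infty$. Then $\Delta(f,I)\le C\|\Omega_I\|_\varrho$ for every interval
$I$, with $C$ independent of $I$.
\end{lem}

\begin{proof}
Write $u_J$ for the mean of $u$ on $J$. For $h\le|J|$, H\"older's inequality bounds the integral
of $|u(x+h)-u(x)|$ over $J\cap(J-h)$ by $|J|\,\Omega_J(h)$. Therefore
\begin{equation}\label{meanosc}
\frac1{|J|^2}\iint_{J\times J}|u(x)-u(y)|\,dx\,dy\ \le\ \frac2{|J|}\int_0^{|J|}\Omega_J(h)\,dh
\ \le\ 2\|\Omega_J\|_\varrho .
\end{equation}
Given $J\subset I$, choose intervals $J=J_0\subset\dots\subset J_l=I$ such that
$|J_i|=2|J_{i-1}|$ for $i<l$ and $|J_l|\le2|J_{l-1}|$. By \eqref{meanosc}, we have
$|u_{J_i}-u_{J_{i-1}}|\le4|J_i|^{-1}\int_0^{|J_i|}\Omega_I$. Summing over $i$ and using
H\"older's inequality, we get
\begin{equation}\label{means}
|u_I-u_J|\ \le\ C\int_0^{|I|}\min\Big\{1,\frac h{|J|}\Big\}\,\Omega_I(h)\,\frac{dh}h
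\ \le\ C\,\|\Omega_I\|_\varrho\,L(J,I)^{1-1/\varrho}.
\end{equation}

Next we claim that, for every $J$,
\begin{equation}\label{jn}
0\ \le\ \log\frac{|fJ|}{|J|}-u_J\ \le\ C\|\Omega_J\|_\varrho .
\end{equation}
Since $|fJ|/|J|$ is the mean of $e^u$ on $J$, the first inequality is Jensen's. By
\eqref{meanosc}, the BMO norm of $u$ on $J$ is at most $\varepsilon:=2\|\Omega_J\|_\varrho$,
which we may assume positive. The John--Nirenberg inequality \cite{JN} gives an absolute constant
$C_0$ such that the mean of $\exp(|u-u_J|/C_0\varepsilon)$ on $J$ is at most $2$. If
$C_0\varepsilon\le1$, it follows that the mean of $e^{u-u_J}$ is at most $2^{C_0\varepsilon}$,
which proves \eqref{jn}. This applies to all sufficiently short intervals, because
$\|\Omega_J\|_\varrho^\varrho\le\int_0^{|J|}\Omega_M^\varrho\,dh/h$. The intervals with
$C_0\varepsilon>1$ thus have length bounded from below. For them the middle term of \eqref{jn}
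is bounded, and the claim holds as well.

By \eqref{means} and \eqref{jn}, the numbers $L:=L(J,I)$ and $L^*:=L(fJ,fI)$ satisfy
$|L^*-L|\le C\|\Omega_I\|_\varrho L^{1-1/\varrho}$. We conclude by applying the inequality
$|x^{1/\varrho}-1|\le|x-1|$ to $x=L^*/L$.
\end{proof}

\subsection{Averaging the distortion over the group}

Assume that $G$ acts on $M$ by orientation-preserving homeomorphisms, and that $I$ is a compact
interval with the following property:
\begin{itemize}
\item[$(*)$] distinct images of $I$ have disjoint interiors, and the stabilizer $K$ of $I$ acts
nontrivially on $I$.
\end{itemize}
The images of $I$ are denoted by $I_v$, with $v\in V=G/K$. We put $D:=D(G/K)$ and
\[
\delta(v):=\sum_{f\in S}\Delta(f,I_v),\qquad P(R):=\sum_{|v|\le R}\delta(v)\,\jv^{1-D}.
\]
The averaging in the next proof is the one used for Poincar\'e inequalities on groups; compare
\cite{CS}. No element of $K$ is required to be central.

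\begin{prop}\label{potential}
If $D\ge2$ and all the $\delta(v)$ are finite, then
$\displaystyle\limsup_{R\to\infty}P(R)/(\log R)^{1/\varrho}>0$.
\end{prop}

\begin{proof}
By \eqref{subadd}, the formula $\rho(g_1,g_2):=\Delta(g_2g_1^{-1},g_1I)$ defines a pseudo-metric
on $G$. It is invariant under right multiplication by $K$, and $\rho(g,fg)\le\delta(gK)$ for
$f\in S$.

Take $c\in K$ acting nontrivially on $I$, and an interval $J\subset I$ whose iterates under $c$
are disjoint. For each $N$, there is $1\le j\le N$ such that $|c^jJ|\le|I|/N$ (an observation
used in \cite{PS,Na}). For this $j$ and every $g\in G$,
\begin{equation}\label{kopell}
(\log N)^{1/\varrho}-C\ \le\ \rho(1,c^j)\ \le\ \rho(1,g)+\rho(g,gc^j)+\rho(gc^j,c^j)
\ \le\ 2\rho(1,g)+N\rho(g,gc).
\end{equation}
We will average the right-hand side over $g\in B(R)$.

Let $\mu(R):=R^{-D}\sum_{|v|\le5R}\delta(v)$. By \eqref{fibers} and (N1), we have
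$\E_{g\in B(5R)}\,\delta(gK)\le C\mu(R)$. If $w=f_l\cdots f_1$ is a word in $S$ with
$l=|w|\le4R$, then $\rho(g,wg)\le\sum_{i=1}^l\delta(f_{i-1}\cdots f_1gK)$. Each of the maps
$g\mapsto f_{i-1}\cdots f_1g$ injects $B(R)$ into $B(5R)$. Hence
\begin{equation}\label{translate}
\E_{g\in B(R)}\,\rho(g,wg)\ \le\ C\,|w|\,\mu(R)\qquad\text{whenever }|w|\le4R .
\end{equation}

For $g\in B(R)$, every element of $B(2R)$ has the form $wg$ with $w\in B(3R)$. The triangle
inequality and \eqref{translate} thus give
\[
\E_{g\in B(2R)}\,\rho(1,g)\ \le\ \E_{g\in B(R)}\,\rho(1,g)+CR\,\mu(R).
\]
From now on, $R$ is a large power of $2$. Since $D>1$, we obtain
\begin{equation}\label{firstterm}
\E_{g\in B(R)}\,\rho(1,g)\ \le\ C\sum_{1\le2^i\le R}2^i\mu(2^i)\ \le\ C\,P(5R).
\end{equation}

Let $R_1:=CR^{1-1/\kappa}\in[1,R]$ be the bound given by (N3). Fix $g\in B(R)$. For
$w\in B(R_1)$, we have $wg=w^*gc$, where $w^*:=wgc^{-1}g^{-1}\in B(2R_1)$. Therefore
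\[
\rho(g,gc)\ \le\ \rho(g,wg)+\rho(w^*gc,gc)\ =\ \rho(g,wg)+\rho(g,w^*g).
\]
As $w\mapsto w^*$ is injective, this yields $\rho(g,gc)\le C\,\E_{w\in B(2R_1)}\,\rho(g,wg)$.
Take $N:=\lfloor R^{1/\kappa}\rfloor$. By \eqref{translate},
\begin{equation}\label{secondterm}
N\,\E_{g\in B(R)}\,\rho(g,gc)\ \le\ CNR_1\,\mu(R)\ \le\ CR\,\mu(R)\ \le\ C\,P(5R).
\end{equation}
The proposition follows from \eqref{kopell}, \eqref{firstterm} and \eqref{secondterm}.
\end{proof}

\subsection{Proof of Theorem A}

A cell of a lexicographic action satisfies $(*)$, and this property is preserved by conjugacy.
Theorem A is therefore a particular case of the next statement.

\begin{prop}\label{obstruction}
Assume that $(*)$ holds and that $D=D(G/K)$ satisfies one of {\rm(A1)--(A3)}. Then the elements
of $S$ cannot all act by maps in $\cD^s_{p,r}(M)$.
\end{prop}

\begin{proof}
Suppose that they do. We have $D\ge1/s>1$, and in each case we will contradict Proposition
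\ref{potential}. In case (A1) we may decrease $p$, so we can always assume $p<\infty$. For each
$f\in S$, the disjointness of the intervals gives
\begin{equation}\label{superadd}
\sum_v\Omega_{I_v}(h)^p\ \le\ \Omega_M(h)^p .
\end{equation}
Moreover, (N1) gives $\sum_{|v|\le R}\jv^{-D}\le C\log R$ for $R\ge2$, and so
\begin{equation}\label{holder}
P(R)\ \le\ C\,(\log R)^{1-1/D}\Big(\sum_{|v|\le R}\delta(v)^D\Big)^{1/D}.
\end{equation}

\smallskip
\noindent{\bf Cases (A2) and (A3).} Take $\varrho:=r$, and note that $r\le p$ in both cases.
Lemma \ref{local}, Minkowski's inequality and \eqref{superadd} show that $\delta\in\ell^p(V)$.

In case (A2) we have $1<p<D$, hence $(D-1)p/(p-1)>D$. Thus $\jv^{1-D}$ belongs to
$\ell^{p/(p-1)}(V)$, and $P$ is bounded.

In case (A3) we have $p=D$. Outside a finite set, the $\ell^D$ norm of $\delta$ is as small as we
wish. Applying the estimate \eqref{holder} to the terms outside this set, we get
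$P(R)=o\big((\log R)^{1-1/D}\big)$. This suffices, because $1-1/D\le1/r$.

\smallskip
\noindent{\bf Case (A1).} Since $B^s_{p,r}\subset B^s_{p,\infty}$, we have
$\Omega_M(h)\le Ch^{s-1/p}$, and we may take $\varrho:=1$. Let $V_j$ be the set of $v$ such that
$2^{-j-1}<|I_v|\le2^{-j}$. Lemma \ref{local}, Minkowski's inequality and \eqref{superadd} give
\begin{equation}\label{classes}
\|\delta\|_{\ell^p(V_j)}\ \le\ C\int_0^{2^{-j}}h^{s-1/p}\,\frac{dh}h\ \le\ C\,2^{-j(s-1/p)} .
\end{equation}
As $1/s\le D$ and $1/s<p$, it follows that
\[
\|\delta\|_{\ell^D(V_j)}\ \le\ \|\delta\|_{\ell^{1/s}(V_j)}\ \le\ C\,(2^{-j}\,\#V_j)^{s-1/p}.
\]
This tends to $0$, because $\sum_v|I_v|\le1$. Hence, for any fixed $C_1$, the sets $V_j$ with
$j\le C_1\log R$ contribute $o(\log R)$ to $\sum_{|v|\le R}\delta(v)^D$. If $C_1$ is large, then
\eqref{classes} gives $\delta(v)\le C/R$ on all the other sets, so their contribution is bounded.
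By \eqref{holder}, we conclude that $P(R)=o(\log R)$.
\end{proof}

\section{Construction of smoothings}

The aim of this section is to prove the following form of Theorem B.

\begin{prop}\label{construction}
A lexicographic action whose degree $D$ satisfies one of {\rm(B1)--(B3)} is topologically
conjugate to an action by $C^1$-diffeomorphisms of $[0,1]$ with the following property. For every
$g\in G$, the function $\log g'$, extended by zero, is continuous and belongs to $B^s_{p,r}(\R)$.
\end{prop}

\subsection{Actions defined by densities, and the case $sD<1$}

Suppose that we are given $C^1$ functions $\psi_v:\R\to\R$ such that the numbers
$\ell_v:=\int_\R e^{-\psi_v}$ have a finite sum. We realize the action \eqref{action} by sending
$(v,t)$ to
\[
x=\Phi_v(t):=\sum_{v_1<v}\ell_{v_1}+\int_{-\infty}^te^{-\psi_v}.
\]
Then $|I_v|=\ell_v$, and the cells have full measure in $[0,\sum_v\ell_v]$. This interval can be
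rescaled to $[0,1]$ at the end.

We fix an arbitrary $g\in G$ for the rest of the section; our choices of $\psi_v$ will not depend
on it. By (N2), the numbers $\tau_v:=\tau(g,v)$ satisfy $|\tau_v|\le C\jv^\kappa$. Inside the
cells, $u:=\log g'$ is given by
\begin{equation}\label{logder}
u(\Phi_v(t))=\psi_v(t)-\psi_{gv}(t+\tau_v).
\end{equation}
We put $u:=0$ outside the union of the closed cells. If $u$ extends continuously to $\R$, then
$g(x)=\int_0^xe^u$, so that $g$ is a $C^1$-diffeomorphism. We write $\omega:=\omega_\R$. Note
that if $p<\infty$ and each function $u_v$ vanishes outside $I_v$, then
\begin{equation}\label{disjoint}
\omega\Big(\sum_vu_v,h\Big)^p\ \le\ 2^{p-1}\sum_v\omega(u_v,h)^p .
\end{equation}

The H\"older range (B1) is essentially contained in \cite{CJN,EK}. We include a short proof that
applies to all lexicographic actions. Choose $\alpha\in(s,1)$ with $\alpha D<1$, and
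$m\ge\max\{\kappa+1,1/\alpha\}$. Put
\[
T_v:=\jv^m,\qquad\sigma:=1+\frac1{\alpha m}\in(1,2],\qquad
\psi_v(t):=\frac\sigma2\log(T_v^2+t^2).
\]
Then $\ell_v\asymp\jv^{-1/\alpha}$ is summable. In the variable $\xi=t/T_v$, formula
\eqref{logder} reads
\[
u=\sigma\log\Big|\frac{\xi+\mathrm i}{\xi+z}\Big|,\qquad z:=\frac{\tau_v+\mathrm i\,T_{gv}}{T_v}.
\]
Here $|z-\mathrm i|\le C/\jv$ and $\operatorname{Im}z\ge1/C$, so
$|du/d\xi|\le C\jv^{-1}(1+\xi^2)^{-1}$. Since $dx/d\xi\asymp\ell_v(1+\xi^2)^{-\sigma/2}$, we get
$|du/dx|\le C\ell_v^{\alpha-1}$ on $I_v$. Moreover, $u$ vanishes at both ends of $I_v$. Hence $u$
is $\alpha$-H\"older on $\R$, and it belongs to $B^s_{p,r}(\R)$.

\subsection{A regularized distance on the orbit graph}

We may now assume $D\ge1$, hence $n\ge1$. As $z_n$ normalizes $K$, right multiplication by $z_n$
induces a bijection $\theta$ of $V$ that commutes with $G$. The cell $I_{\theta v}$ is the right
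neighbor of $I_v$. We need a substitute for $\log\jv$ whose increments under $g$ are almost the
same on neighboring cells.

\begin{lem}\label{distance}
For every $m\ge1$, there is a function $k:V\to[2,\infty)$, independent of $g$, such that
$e^{k(v)}\asymp\jv^m$ and the differences
\[
a(v):=k(v)-k(gv),\qquad b(v):=k(\theta v)-k(v)
\]
satisfy $|a(v)|+|b(v)|\le C\jv^{-1}$ and $|b(v)-b(gv)|\le C\jv^{-2}$.
\end{lem}

\begin{proof}
Let $F(j,y):=(1+j^2+y^2)^{-1}$ and $\lambda(v):=\sum_{j\in\Z}F(j,|\theta^jv|)$. We have
$\big||\theta^jv|-|v|\big|\le C|j|$, hence $1+|j|+|\theta^jv|\asymp\jv+|j|$ and
$\lambda(v)\asymp\jv^{-1}$. Replacing $v$ by $gv$ changes the second argument in each term by at
most $|g|$. Replacing $v$ by $\theta v$ amounts, after reindexing, to changing the first argument
by $1$. The derivatives of $F$ of order $l$ are $O\big((1+|j|+|y|)^{-2-l}\big)$. Therefore
\[
\lambda_1:=\lambda(gv)-\lambda(v)=O(\jv^{-2}),\qquad
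\lambda_2:=\lambda(\theta v)-\lambda(v)=O(\jv^{-2}),
\]
\[
\lambda_{12}:=\lambda(g\theta v)-\lambda(gv)-\lambda(\theta v)+\lambda(v)=O(\jv^{-3}).
\]
In particular,
\[
\frac{\lambda(g\theta v)\,\lambda(v)}{\lambda(gv)\,\lambda(\theta v)}-1
=\frac{\lambda(v)\lambda_{12}-\lambda_1\lambda_2}{\lambda(gv)\,\lambda(\theta v)}=O(\jv^{-2}).
\]
Since $\lambda<4$, the function $k:=2+m\log(4/\lambda)$ has the required properties.
\end{proof}

\subsection{The choice of the densities}

Fix $m>\max\{D,\kappa+2\}$ and an integer $\gamma\ge2$. They will be taken large in \S\ref{sub}
and \S\ref{critical}, respectively. For real $k\ge2$, define
\[
\Theta(z):=\int_z^\infty\min\{1,(2-\xi)_+\}^\gamma\,d\xi,\qquad
W_k(y):=k\,\Theta(y/k),\qquad Y_k(y):=y+W_k(y).
\]
The function $W_k$ is convex and non-increasing. The function $Y_k$ is non-decreasing, equals the
constant $k+k/(\gamma+1)$ for $y\le k$, and equals $y$ for $y\ge2k$. With $y:=\log|t|$, we set
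\[
\Psi_k(t):=Y_k(y)+2\log Y_k(y),\qquad\text{so that}\qquad
e^{-\Psi_k(t)}\,dt=e^{-W_k(y)}\,Y_k(y)^{-2}\,dy\quad(t>0).
\]
Thus $\Psi_k$ is even, constant for $|t|\le e^k$, and independent of $k$ for $|t|\ge e^{2k}$.

Let $\zeta$ be a smooth non-decreasing function equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$. From now on, $k$ stands for the number $k(v)$ of Lemma \ref{distance}. Our choice is
\[
\psi_v:=\Psi_k+\beta_v,\qquad\beta_v(t):=k+b(v)\,\zeta(e^{-3k}t).
\]
Then $\psi_v'$ is Lipschitz and tends to $0$ at $\pm\infty$, and
\begin{equation}\label{basic}
\frac{e^{-2k}}C\le\ell_v\le Ce^{-k},\qquad e^{\psi_v(t)}\le Ce^{5k}(1+t^2),\qquad
|\psi_v''(t)|\le\frac C{e^{2k}+t^2}.
\end{equation}
Indeed, $\beta_v=k+O(1)$. The integral of $e^{-W_k}Y_k^{-2}$ equals $1/(2k)$ over $y\ge2k$, and
it is at most $(k+1)/k^2$ over $y\le2k$. This gives the first estimate. The second follows from
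$e^{\Psi_k}\le e^{2Y_k}\le\max\{e^{4k},t^2\}$. For the third, note that $Y_k'$ and $Y_k''$ are
uniformly bounded, so $\psi_v''=O(t^{-2})$, and that $\psi_v$ is constant for $|t|\le e^k$.

Since $m>D$, the lengths $\ell_v$ are summable. We split \eqref{logder} as
$u\circ\Phi_v=A_v+E_v$, where
\[
A_v(t):=\Psi_{k(v)}(t)-\Psi_{k(gv)}(t),\qquad
E_v(t):=\big[\beta_v(t)-\beta_{gv}(t)\big]+\big[\psi_{gv}(t)-\psi_{gv}(t+\tau_v)\big].
\]
Through $\Phi_v$, we also view $A_v$ and $E_v$ as functions of $x\in I_v$. We let $A$ and $E$ be
the functions on $\R$ that agree with them on each cell and vanish elsewhere. Thus $u=A+E$.

\begin{lem}\label{lemE}
The function $E$ is well defined and H\"older continuous on $\R$, with some positive exponent. On
$I_v$, it is bounded by $C\jv^{-1}$ and its total variation is at most $C\jv^{-2}$.
\end{lem}

\begin{proof}
With $k^*:=k(gv)$, the first bracket in $E_v$ equals
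\[
a(v)+\big(b(v)-b(gv)\big)\,\zeta(e^{-3k}t)+b(gv)\big(\zeta(e^{-3k}t)-\zeta(e^{-3k^*}t)\big).
\]
By Lemma \ref{distance}, its derivative is $O(\jv^{-2}e^{-3k})$ and vanishes for
$|t|\ge Ce^{3k}$. As $m>\kappa+2$, we have $|\tau_v|\le C\jv^{-2}e^k$. So, by \eqref{basic}, the
derivative of the second bracket is at most $C\jv^{-2}e^k/(e^{2k}+t^2)$ in absolute value. Hence
\[
\int_\R|E_v'(t)|\,dt\le C\jv^{-2},\qquad
\Big|\frac{dE}{dx}\Big|=|E_v'(t)|\,e^{\psi_v(t)}\le Ce^{8k}\quad\text{on }I_v .
\]
The limit of $E_v$ at $-\infty$ is $a(v)$, and its limit at $+\infty$ is
$k(\theta v)-k(\theta gv)=a(\theta v)$. Thus the definitions agree at the common endpoint of two
neighboring cells, and $|E|\le C\jv^{-1}\le Ce^{-k/m}$ on $I_v$.

Consider two points at a small distance $h$. Suppose that one of them lies in a cell with
$e^{k}\le h^{-1/10}$. By \eqref{basic}, both neighbors of this cell have length at least
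$h^{1/5}/C>h$. The Lipschitz bound on these three cells shows that the two values of $E$ differ
by at most $Ch^{1/5}$. If neither point lies in such a cell, both values are $O(h^{1/(10m)})$.
\end{proof}

The next lemma contains the logarithmic gain. Put $\nu:=\gamma/(\gamma+1)$.

\begin{lem}\label{lemA}
As a function of $x$, each $A_v$ is Lipschitz, has compact support in the interior of $I_v$, and
has total variation at most $C\jv^{-1}$. If $|a(v)|\le1$, then $A_v$ is an even function of
$\xi:=x-\Phi_v(0)$, it is constant for $|\xi|\le e^{-3k-1}$, and
\begin{equation}\label{gain}
\Big|\xi\,\frac{dA_v}{d\xi}\Big|\ \le\ \frac C{\jv\,k^{\nu}} .
\end{equation}
\end{lem}

\begin{proof}
For a real parameter $j\ge2$, we have $\partial_j\Psi_j=(1+2/Y_j)\,U(y/j)$, where
$U(z):=\Theta(z)-z\Theta'(z)$. The function $U$ is Lipschitz, constant for $z\le1$ and zero for
$z\ge2$. On $[1,2]$, it satisfies $|U|+|U'|\le C(2-z)^{\gamma-1}$. Hence
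\begin{equation}\label{mixed}
|\partial_y\partial_j\Psi_j|\ \le\ \frac Cj\Big(2-\frac yj\Big)^{\gamma-1}\mathbf 1_{[j,2j]}(y).
\end{equation}
Integrating in $j$ between $k(v)$ and $k(gv)$ proves the first sentence of the lemma.

Assume that $|a(v)|\le1$. Then $A_v$ is constant for $y\le k-1$ and vanishes for $y\ge2k+2$. In
the region $y\le2k+2\le3k$ we have $\beta_v=k$. There, $\xi$ is an odd function of $t$, and
\[
|\xi|=e^{-k}\int_{-\infty}^ye^{-W_k(y_1)}\,Y_k(y_1)^{-2}\,dy_1 .
\]
In particular, $A_v$ is even in $\xi$. At $y=k-1$, we have
$|\xi|=e^{-1-\Psi_k(0)}\ge e^{-3k-1}$.

It remains to prove \eqref{gain} for $k-1\le y\le2k+2$. Put
\[
\eta_0:=k^{-1/(\gamma+1)},\qquad\eta:=\max\{2-y/k,\ \eta_0\}\le3/2 .
\]
If $|j-k|\le1$ and $y\le2j$, then $2-y/j\le2-y/k+2/k\le3\eta$. So \eqref{mixed} gives
\begin{equation}\label{dyA}
|\partial_yA_v|\ \le\ C\,|a(v)|\,k^{-1}\eta^{\gamma-1}.
\end{equation}
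On the other hand, let $y_0:=2k-k\eta\le y$. On $(-\infty,y_0]$, we have
$-W_k'\ge\min\{1,\eta\}^\gamma$. Moreover, either $y=y_0$, or $\eta=\eta_0$ and
$y-y_0\le k\eta_0+2=\eta^{-\gamma}+2$. Since $W_k$ is non-increasing and $k\le Y_k\le3k$ on
$(-\infty,y]$, we obtain
\begin{equation}\label{scales}
\Big|\frac{\xi}{\partial_y\xi}\Big|\ \le\ 9\int_{-\infty}^ye^{W_k(y)-W_k(y_1)}\,dy_1
\ \le\ 9\,(y-y_0)+C\eta^{-\gamma}\ \le\ C\eta^{-\gamma}.
\end{equation}
The product of \eqref{dyA} and \eqref{scales} is at most $C|a(v)|/(k\eta_0)=C|a(v)|\,k^{-\nu}$,
as desired.
\end{proof}

\subsection{Each map is a $C^1$-diffeomorphism, and the case $sp<1$}\label{sub}

By Lemma \ref{lemA}, $A$ is a uniformly convergent sum of continuous functions. Together with
Lemma \ref{lemE}, this shows that $u$ is continuous on $\R$. Hence $g$ is a $C^1$-diffeomorphism.

Assume (B2), and choose $s<s_1<1/p$. By the same lemmas, the functions $u\mathbf 1_{I_v}$ have
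uniformly bounded total variation. Therefore
\[
\omega(u\mathbf 1_{I_v},h)^p\ \le\ C\min\{h,\ell_v\}\ \le\ C\,h^{s_1p}\,\jv^{-m(1-s_1p)} .
\]
If $m(1-s_1p)>D$, then \eqref{disjoint} gives $\omega(u,h)\le Ch^{s_1}$. Thus
$u\in B^s_{p,r}(\R)$.

\subsection{The critical case $sD=sp=1$}\label{critical}

Assume (B3), so that $p=D\ge2$, $s=1/p$ and $1/p+1/r<1$. Choose $\gamma$ so large that
\begin{equation}\label{nu}
\nu>\frac1p+\frac1r .
\end{equation}

\noindent{\bf I.} We first deal with $E$. Let $q:=p-1/2$ and $\widetilde E:=|E|^{q-1}E$. This
function is continuous and takes only countably many values outside the interiors of the cells.
Its total variation is therefore the sum of its variations on the cells. By Lemma \ref{lemE},
this is at most $C\sum_v\jv^{-(q-1)}\jv^{-2}$, which is finite because $q+1>D$. Let
$\varepsilon>0$ be a H\"older exponent for $E$. Since
$|E(x_1)-E(x_2)|^q\le2^{q-1}|\widetilde E(x_1)-\widetilde E(x_2)|$, we get
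\[
\omega(E,h)^p\ \le\ Ch^{\varepsilon/2}\int_\R|\widetilde E(x+h)-\widetilde E(x)|\,dx
\ \le\ Ch^{1+\varepsilon/2}.
\]
Hence $E\in B^{1/p}_{p,r}(\R)$.

\medskip
\noindent{\bf II.} We now deal with $A$. The finitely many terms $A_v$ with $|a(v)|>1$ are
Lipschitz with compact support, so we may discard them. For the others, evenness and \eqref{gain}
give
\[
\omega(A_v,h)^p\ \le\ \frac C{\jv^{p}k^{p\nu}}\int_\R\big|\log|\xi+h|-\log|\xi|\big|^p\,d\xi
\ \le\ \frac{C\,h}{\jv^{p}k^{p\nu}},
\]
the integral being finite because $p>1$. Since $A_v$ is constant for $|\xi|\le e^{-3k-1}$, we
also have
\[
\omega(A_v,h)^p\ \le\ h^p\int_\R\Big|\frac{dA_v}{d\xi}\Big|^p\,d\xi
\ \le\ \frac{C\,h}{\jv^{p}k^{p\nu}}\,(he^{3k})^{p-1}.
\]
As $p=D$ and $e^{k(v)}\asymp\jv^m$, property (N1) shows that the sum of $\jv^{-p}$ over
$\{v:i\le k(v)<i+1\}$ is bounded independently of $i$. Write $h=e^{-j}$ with $j>0$. By
\eqref{disjoint},
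\[
h^{-1}\omega(A,h)^p\ \le\ C\sum_{i\ge2}i^{-p\nu}\min\big\{1,e^{(p-1)(3i-j)}\big\}
\ \le\ C\,(1+j)^{1-p\nu}.
\]
For the last inequality, split the sum at $i=j/6$ and use $p\nu>1$. Thus
\[
h^{-1/p}\,\omega(A,h)\ \le\ C\,\big(1+\log(1/h)\big)^{1/p-\nu}.
\]
By \eqref{nu}, this function lies in $L^r((0,1),dh/h)$. Hence $A\in B^{1/p}_{p,r}(\R)$. This
completes the proofs of Proposition \ref{construction} and Theorem B. \qed

\section{On faithful actions of arbitrary nilpotent groups}\label{groups}

Let $G$ be as in Theorem C. For a nontrivial element $c\in Z(G)\cap[G,G]$, let $\mathcal K(c)$ be
the set of subgroups $K$ that contain $c$ and admit a homomorphism $\tau:K\to\Z$ with
$\tau(c)\ne0$. This set contains $\langle c\rangle$. We use the integer of Escayola and Kleptsyn
in the form
\[
D(G):=\max_c\ \min_{K\in\mathcal K(c)}D(G/K).
\]
The reduction of Theorem C to Propositions \ref{obstruction} and \ref{construction} follows the
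scheme of \cite{EK}. Note that if one of (A1)--(A3) holds for an integer $D$, then one of them
holds for every larger integer. Likewise, if one of (B1)--(B3) holds for $D$, then one of them
holds for every smaller non-negative integer.

\subsection{Non-existence of embeddings}

Assume one of (A1)--(A3), and let $G$ act faithfully on $M$ by orientation-preserving
homeomorphisms. Take $c$ realizing the maximum above. This element has a fixed point. Indeed, if
$M$ is the circle, the amenable group $G$ preserves a probability measure, so the rotation number
is a homomorphism and vanishes on $[G,G]$.

Let $U$ be a component of $M\setminus\mathrm{Fix}(c)$, and let $K$ be its stabilizer. Since $c$
is central, $G$ permutes these components, and $K$ acts on the circle $U/\langle c\rangle$. An
invariant probability measure on this circle lifts to a $K$-invariant Radon measure on $U$. The
associated translation number is a homomorphism $K\to\R$ sending $c$ to $\pm1$. As $K$ is
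finitely generated, it follows that $K\in\mathcal K(c)$. Hence $D(G/K)\ge D(G)\ge2$. The closure
of $U$ is then an interval satisfying $(*)$, and Proposition \ref{obstruction} shows that the
action is not by elements of $\cD^s_{p,r}(M)$.

\subsection{Construction of embeddings}

Assume one of (B1)--(B3). We first check that every nontrivial $c\in Z(G)\cap[G,G]$ acts
nontrivially in some lexicographic action of degree at most $D(G)$. Choose $K\in\mathcal K(c)$
with $D(G/K)\le D(G)$, and a corresponding $\tau$. The group $G\cap\exp\fk$ contains $K$ with
finite index and gives the same degree. The homomorphism $\tau$ extends to it with values in a
cyclic subgroup of $\mathbb Q$. We may thus assume that $K=G\cap\exp\fk$ and that $\tau$ is onto
$\Z$.

A proper rational subalgebra of $\fg$ is strictly contained in its normalizer, which is also
rational. Hence there are rational subalgebras $\fg=\fk_0\supset\dots\supset\fk_n=\fk$, each an
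ideal of codimension one in the preceding one. The groups $K_i:=G\cap\exp\fk_i$ form a chain as
in \S\ref{reminder}, and $c$ acts nontrivially in the resulting action.

Now start with the lexicographic actions of degree $0$ given by a basis of $\mathrm{Hom}(G,\Z)$.
If the common kernel $H$ of the actions chosen so far is nontrivial, it contains a nontrivial
central element of $G$. This element has finite order in $G/[G,G]$, so it has a nontrivial power
$c\in Z(G)\cap[G,G]$. Add to the list the action constructed above for $c$. Since
$\mathrm{Homeo}_+([0,1])$ is torsion-free, the new common kernel has smaller Hirsch length than
$H$. After finitely many steps, the common kernel is trivial.

Finally, apply Proposition \ref{construction} to each action in the list. Rescale the resulting
actions to disjoint subintervals of $M$, and extend them by the identity. This gives a faithful
action of $G$ by $C^1$-diffeomorphisms belonging to $\cD^s_{p,r}(M)$, and Theorem C is proved.
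\qed

\end{document}
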